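\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dimH}{\operatorname{dim}_H}
\newcommand{\htop}{h_{top}}

\begin{document}

\title{Hausdorff dimension of recurrence sets for nonlinear hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hausdorff dimension of the set of points that return to within $\psi(n)$ of themselves at infinitely many times $n$, for every non-increasing $\psi$ and every conformal basic set of a $C^1$ diffeomorphism. This covers all Axiom A diffeomorphisms of surfaces and extends the formula of Hu and Persson for linear automorphisms of $\T^2$. The answer is a variational principle over triples of invariant measures, and it can be rewritten in terms of a two-parameter pressure. The Bowen-type equation suggested by the expanding and linear cases holds for slow exponential rates if and only if the equilibrium states defining the stable and unstable dimensions coincide. We also show that the linear map has the largest recurrence sets among the smooth Anosov diffeomorphisms of $\T^2$ in its homotopy class, and that equality at all rates characterizes smooth conjugacy to it.
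\end{abstract}

\maketitle

\section{Introduction}

Let $f:\Lambda\to\Lambda$ be a continuous map of a compact metric space and let $\psi:\N\to(0,\infty)$ be non-increasing. The \emph{recurrence set} of $\psi$ and the \emph{lower order} of $\psi$ are
\[
R(f,\psi):=\{x\in\Lambda: d(f^nx,x)<\psi(n)\text{ for infinitely many }n\},\qquad
\tau(\psi):=\liminf_{n\to\infty}\frac{-\ln\psi(n)}{n}.
\]
The set $R(f,\psi)$ measures how fast Poincar\'e recurrence can take place. It resembles the shrinking target sets of Hill and Velani \cite{HV}, except that the centre of the target is the initial point of the orbit.

Recurrence rates of typical points were studied by Boshernitzan \cite{Bos} and by Barreira and Saussol \cite{BS}. The Hausdorff dimension of $R(f,\psi)$ was found by Tan and Wang \cite{TW} for $\beta$-transformations and by Seuret and Wang \cite{SW} for conformal iterated function systems; see \cite{ZC} for one-sided subshifts. For conformal expanding systems it is the root of a Bowen equation. Expanding matrix transformations are treated in \cite{HeL,HuL}. For invertible hyperbolic systems the basic result is due to Hu and Persson \cite{HP1}: if $A$ is a hyperbolic automorphism of $\T^2$ with entropy $\chi$, then
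\begin{equation}\label{eq-HP}
\dimH R(A,\psi)=\min\Big\{\frac{2\chi}{\tau+\chi},\ \frac{\chi}{\tau}\Big\},\qquad \tau=\tau(\psi).
\end{equation}
They later treated non-invertible hyperbolic $2\times2$ matrices \cite{HP2}, and uniform recurrence for $A$ is studied in \cite{LPR}. We refer to the recent survey \cite{HHL} for a full account. These results on hyperbolic maps depend on linearity. To our knowledge, the dimension of $R(f,\psi)$ has remained unknown for general Anosov diffeomorphisms of $\T^2$ and for nonlinear horseshoes.

In this paper we solve this problem for all conformal basic sets. The starting point is the method that Hou, Tian and Zhang \cite{HTZ} introduced for shrinking targets. They observe that specification in a hyperbolic system traces orbit segments with exponential precision. They glue long free segments to segments that force a close approach to the target, and they obtain dimension from both the forward and the backward orbit. Their exponents are constants, so for nonlinear maps the method gives two different bounds.

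We add two ingredients. First, the constant exponents are replaced by Birkhoff sums, which makes the tracing estimate sharp. Second, the target is now a copy of the orbit itself, so the end of a return loop is also the recent past of the initial point. We therefore divide each loop into three parts and let each part follow its own invariant measure. Statistics that vary with the position in a word have been used before for self-affine sets, by Das and Simmons \cite{DS} and by B\'ar\'any and Rams \cite{BR}.

\subsection{Statement of main results}
Throughout, $f$ is a $C^1$ diffeomorphism of a Riemannian manifold and $\Lambda$ satisfies the following assumptions.

(A) $\Lambda$ is an infinite \emph{basic set}: a compact locally maximal hyperbolic set with a dense forward orbit. Its splitting is $E^s\oplus E^u$.

(B) $\Lambda$ is \emph{conformal}: $Df|_{E^s(x)}$ and $Df|_{E^u(x)}$ are multiples of isometries for all $x\in\Lambda$.

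Assumption (B) is automatic on surfaces. Put
\[
u(x):=\ln\|Df|_{E^u(x)}\|,\qquad v(x):=-\ln\|Df|_{E^s(x)}\|.
\]
Let $P$ be the topological pressure and $\htop$ the topological entropy of $f|_\Lambda$. Define $t_u$ and $t_s$ by $P(-t_uu)=P(-t_sv)=0$, and set $t:=t_s+t_u$. These are the unstable and stable dimensions of McCluskey and Manning \cite{MM}.

Let $\M$ be the cone of finite invariant measures on $\Lambda$. For $m\in\M$ we write $u(m)=\int u\,dm$ and $v(m)=\int v\,dm$. The metric entropy $h$ is extended to $\M$ by $h(c\mu)=c\,h(\mu)$ for $c\ge0$. For $0<\tau<\infty$ let
\[
\A_\tau:=\{(m_1,m_2,m_3)\in\M^3:\ m:=m_1+m_2+m_3\text{ has mass }1,\ u(m_1)\le\tau,\ v(m_3)\le\tau\},
\]
and define
\begin{equation}\label{eq-D}
D(\tau):=\max_{\A_\tau}\ \min\Big\{\frac{h(m_1)+h(m_3)}{\tau},\ \frac{h(m)+t_s\,u(m)}{\tau+u(m)}\Big\}.
\end{equation}
We call these two quotients the first and the second ratio. Set $D(0):=t$ and $D(\infty):=0$.

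\begin{Thm}\label{Thm-main}
Suppose that $\Lambda$ satisfies (A) and (B). For every non-increasing $\psi:\N\to(0,\infty)$,
\[
\dimH R(f,\psi)=D(\tau(\psi)).
\]
\end{Thm}

\begin{Rem}
The points with $d(f^nx,x)<e^{-\tau n}$ lie in thin rectangles around the points $p$ of period $n$. The stable side of such a rectangle is about $e^{-\tau n}$, and the unstable side is about $e^{-\tau n}\|Df^n|_{E^u(p)}\|^{-1}$. The two ratios correspond to these two scales. The measures $m_1,m_2,m_3$ describe the beginning, the middle and the end of the orbit of $p$. Only the beginning and the end are visible at the first scale. For a linear automorphism of $\T^2$ we have $u=v=\htop=\chi$ and $t_s=1$, and \eqref{eq-D} reduces to \eqref{eq-HP}.
\end{Rem}

The measures can be eliminated in favour of the function $Q(\alpha,\beta):=P(-\alpha u-\beta v)$.

\begin{Thm}\label{Thm-pressure}
For $0<\tau<\infty$, the number $D(\tau)$ is the only real solution $s$ of
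\[
s\tau=\inf_{\substack{0\le\theta\le1\\ \alpha,\beta\ge0}}\Big[(\alpha+\beta)\tau+\max\big\{Q(\theta\sigma+\alpha,0),\ \theta Q(\sigma,0),\ Q(\theta\sigma,\beta)\big\}\Big],\qquad \sigma:=s-t_s.
\]
\end{Thm}

\subsection{Applications}

\subsubsection{Axiom A diffeomorphisms}
Recurrent points are non-wandering, so Theorem \ref{Thm-main} and the spectral decomposition give the following.

\begin{Cor}
Let $f$ be a $C^1$ Axiom A diffeomorphism of a closed surface, and let $\psi$ decrease to $0$. The recurrence set of $\psi$ in the whole surface has Hausdorff dimension equal to the largest of the numbers $D(\tau(\psi))$ of the infinite basic sets. It is finite if there is no such basic set.
\end{Cor}

Theorem \ref{Thm-main} also applies to basic sets of complex H\'enon maps, where $E^s$ and $E^u$ are complex lines.

\subsubsection{The Bowen equation}
Let $D^*(\tau)$ be the root $s$ of $P(-(s-t_s)u)=s\tau$. Equivalently,
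\[
D^*(\tau)=\max_\mu\frac{h(\mu)+t_su(\mu)}{\tau+u(\mu)},
\]
where $\mu$ runs over the invariant probability measures. Clearly $D(\tau)\le\min\{D^*(\tau),\htop/\tau\}$. The right side is the natural nonlinear version of \eqref{eq-HP}, but it is not the correct value in general.

If $f$ is $C^{1+\gamma}$, then $u$ and $v$ are H\"older. The potentials $-t_uu$, $-t_sv$ and $0$ then have unique equilibrium states, which we denote by $\mu_u$, $\mu_s$ and $\mu_0$.

\begin{Thm}\label{Thm-regimes}
Suppose that $f$ is $C^{1+\gamma}$ for some $\gamma>0$, and that $\Lambda$ satisfies (A) and (B).
\begin{enumerate}
\item $D(\tau)=\htop/\tau$ if and only if
$\displaystyle \tau\ge\max\Big\{\frac{\htop}{t_s},\ \frac{u(\mu_0)v(\mu_0)}{u(\mu_0)+v(\mu_0)}\Big\}$.
\item $\displaystyle\lim_{\tau\to0}\frac{t-D(\tau)}{\tau}=\frac{t_u}{u(\mu_u)}\Big(1+\frac{u(\mu_s)}{v(\mu_s)}\Big)$.
\item If $\mu_s=\mu_u$, then $D(\tau)=D^*(\tau)$ for all small $\tau>0$. If $\mu_s\neq\mu_u$, then $D(\tau)<\min\{D^*(\tau),\htop/\tau\}$ for all small $\tau>0$.
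\end{enumerate}
\end{Thm}

\begin{Rem}
If $\mu_s\ne\mu_u$, a single measure does not suffice in \eqref{eq-D}. When $m_1,m_2,m_3$ are multiples of one probability measure $\mu$, the first ratio is at most $h(\mu)/u(\mu)+h(\mu)/v(\mu)$. The maximum of this expression is smaller than $t$, as was noticed in \cite{MM}, whereas $D(\tau)\to t$ as $\tau\to0$.
\end{Rem}

\subsubsection{Anosov diffeomorphisms of the torus}
Let $f$ be a $C^\infty$ Anosov diffeomorphism of $\T^2$. It is topologically conjugate to its linear part $A$ \cite{Man}, and $t_s=t_u=1$. The measures $\mu_u$ and $\mu_s$ are the SRB measures of $f$ and $f^{-1}$. They coincide exactly when $f$ has an absolutely continuous invariant measure \cite[Chapter 4]{Bow}. So the Bowen equation fails for every $f$ without such a measure. Write $\chi=\htop$, and let $D_A(\tau)$ be the right side of \eqref{eq-HP}.

\begin{Thm}\label{Thm-torus}
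Let $f$ be a $C^\infty$ Anosov diffeomorphism of $\T^2$.
\begin{enumerate}
\item $D(\tau)\le D_A(\tau)$ for all $\tau>0$. If equality holds for one $\tau\in(0,\chi)$, then every periodic orbit has unstable exponent $\chi$.
\item Equality holds for arbitrarily small $\tau>0$ if and only if $f$ is $C^\infty$ conjugate to $A$.
\item Suppose that $f$ preserves a smooth area, and that $u(\mu)\le2u(\mu_u)$ for all invariant probability measures $\mu$. Then $D(\tau)=\min\{D^*(\tau),\chi/\tau\}$ for all $\tau>0$.
\end{enumerate}
\end{Thm}

The inequality assumed in (3) holds whenever $f$ is $C^1$-close to $A$.

\medskip
\textbf{Outline of the paper.}
Section \ref{sec-pre} contains the tracing, counting and gluing lemmas. The lower bound is proved in Section \ref{sec-lower}. Section \ref{sec-upper} gives the upper bound and completes the proofs of Theorems \ref{Thm-main} and \ref{Thm-pressure}. Theorems \ref{Thm-regimes} and \ref{Thm-torus} are proved in Section \ref{sec-app}.

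\section{Preliminaries}\label{sec-pre}

For $w:\Lambda\to\mathbb R$ and $n\ge0$ write
\[
S_nw=\sum_{i=0}^{n-1}w\circ f^i,\qquad S_{-n}w=\sum_{i=1}^{n}w\circ f^{-i}.
\]
Let $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$, with $d_0=0$. A set is \emph{$(n,\eps)$-separated} if $d_n(x,y)>\eps$ for all distinct points $x,y$ in it. Intervals such as $[-a,b)$ are intervals of integers.

By hyperbolicity, $S_nu/n$ and $S_nv/n$ are positive for large $n$. They differ from $u$ and $v$ by continuous coboundaries, so replacing $u$ and $v$ by them changes none of our statements. After this replacement, fix constants with
\[
0<\lambda\le u,v\le K,\qquad \htop\le K.
\]
Multiplying the norms on $E^u$ and $E^s$ by suitable positive continuous functions, we obtain norms such that
\begin{equation}\label{eq-norm}
|Df\xi|=e^{u(x)}|\xi|\ \text{ for }\xi\in E^u(x),\qquad |Df\xi|=e^{-v(x)}|\xi|\ \text{ for }\xi\in E^s(x).
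\end{equation}
For $\rho\ge0$ define the stopping times
\[
b(x,\rho):=\min\{b\ge0:S_bu(x)\ge\rho\},\qquad a(x,\rho):=\min\{a\ge0:S_{-a}v(x)\ge\rho\}.
\]
At these times the corresponding sums lie in $[\rho,\rho+K]$.

\subsection{Exponential tracing}
Part (1) of the next lemma is the exponential Bowen ball estimate of \cite{HTZ}, with Birkhoff sums in place of constant exponents. Part (2) replaces the Lipschitz constants used there. The proof is the usual cone argument.

\begin{Lem}\label{Lem-trace}
For each $\delta\in(0,\frac12)$ there is $\eps(\delta)>0$ with the following property. For every $0<\eps\le\eps(\delta)$ there is $C\ge1$ such that, for all $x,y\in\Lambda$, all integers $a,b\ge0$ and all $\rho\ge0$:
\begin{enumerate}
\item if $S_bu(x)\ge\rho$, $S_{-a}v(x)\ge\rho$ and $d(f^ix,f^iy)\le\eps$ for $-a\le i<b$, then $d(x,y)\le Ce^{-(1-\delta)\rho}$;
\item if $S_bu(x)\le\rho$, $S_{-a}v(x)\le\rho$ and $d(x,y)\le C^{-1}e^{-(1+\delta)\rho}$, then $d(f^ix,f^iy)\le\eps$ for $-a\le i\le b$;
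\item if $d(x,y)\le\eps$, then $u(y)/u(x)$ and $v(y)/v(x)$ lie in $[1-\delta,1+\delta]$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (3) follows from uniform continuity. For the other parts use the norm $\|\xi^u+\xi^s\|=\max\{|\xi^u|,|\xi^s|\}$, which is uniformly equivalent to the Riemannian norm over $\Lambda$. Choose $\eta>0$ such that $e^{-\lambda}+\eta\le1$ and
\[
e^{(1-\delta)w}\le e^w-\eta,\qquad e^w+\eta\le e^{(1+\delta)w}\qquad\text{for all }w\in[\lambda,K].
\]
Put $F_x=\exp_{fx}^{-1}\circ f\circ\exp_x$. For $\xi$ small, uniformly in $x\in\Lambda$, we have $\|F_x\xi-Df\xi\|\le\eta\|\xi\|$. For such $\xi$, \eqref{eq-norm} gives two facts.
\begin{itemize}
\item $\|F_x\xi\|\le e^{(1+\delta)u(x)}\|\xi\|$.
\item If $|\xi^u|\ge|\xi^s|$, then $F_x\xi$ satisfies the same inequality, and $\|F_x\xi\|\ge e^{(1-\delta)u(x)}\|\xi\|$.
\end{itemize}
The same facts hold for $f^{-1}$, with the roles of $E^u$ and $E^s$ exchanged and with $v(f^{-1}x)$ in place of $u(x)$. Iterating the first fact in both directions proves (2).

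In (1) we may assume $\rho>0$, so that $a,b\ge1$. Let $\xi=\exp_x^{-1}y$. If $|\xi^u|\ge|\xi^s|$, apply the second fact $b-1$ times. This bounds $\|\xi\|$ by a constant times $e^{-(1-\delta)(\rho-K)}$. Otherwise apply its analogue for $f^{-1}$ $a$ times.
\end{proof}

In particular, two orbits in $\Lambda$ that stay $\eps(\delta)$-close at all times are equal.

\subsection{Entropy and counting}
The entropy is additive on $\M$. It is upper semicontinuous because $f|_\Lambda$ is expansive \cite[Theorem 8.2]{Wal}. Since $\A_\tau$ is compact, the maximum in \eqref{eq-D} is attained. By the variational principle,
\begin{equation}\label{eq-ht}
h(m)\le t_uu(m),\qquad h(m)\le t_sv(m)\qquad\text{for all }m\in\M.
\end{equation}
Equality holds in the first inequality for some probability measure $\mu_u$, and in the second for some probability measure $\mu_s$. In the $C^1$ case we fix any such choice. Since $\htop>0$, both $t_u$ and $t_s$ are positive.

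\begin{Lem}\label{Lem-D}
For $0<\tau<\tau'$ we have $\frac{\tau}{\tau'}D(\tau)\le D(\tau')\le D(\tau)\le t$. Moreover, $D$ is continuous on $[0,\infty]$.
\end{Lem}

\begin{proof}
The first inequality follows from $\A_\tau\subset\A_{\tau'}$. Given a triple in $\A_{\tau'}$, multiply $m_1$ and $m_3$ by $\tau/\tau'$ and add the removed parts to $m_2$. The new triple lies in $\A_\tau$, its first ratio is the same, and its second ratio is larger. This proves the second inequality. The third follows from \eqref{eq-ht}.

Continuity on $(0,\infty]$ follows from these inequalities and from $D(\tau)\le\htop/\tau$. For small $\tau$ consider the triple
\begin{equation}\label{eq-test}
m_1=\frac{\tau\mu_u}{u(\mu_u)},\qquad m_3=\frac{\tau\mu_s}{v(\mu_s)},\qquad m_2=\Big(1-\frac{\tau}{u(\mu_u)}-\frac{\tau}{v(\mu_s)}\Big)\mu_u.
\end{equation}
Its first ratio equals $t$, and its second ratio tends to $t$ as $\tau\to0$.
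\end{proof}

\begin{Lem}\label{Lem-count}
There is $c_0>0$ such that for all $\delta,\eps>0$ there is $C>0$ with the following properties.
\begin{enumerate}
\item For every $\ell\ge0$ and every non-empty $(\ell,\eps)$-separated set $E\subset\Lambda$ there is $m\in\M$ of mass $\ell$ with
\[
\ln\sharp E\le h(m)+\delta\ell+C,\qquad \Big|w(m)-\frac1{\sharp E}\sum_{y\in E}S_\ell w(y)\Big|\le\delta\ell+C\quad(w=u,v).
\]
\item For every $\rho\ge0$, the set $\Lambda$ can be divided into at most $Ce^{(t_s+c_0\delta)\rho}$ pieces such that, on each piece, $a(\cdot,\rho)$ equals a constant $a$ and any two points are $\eps$-close at all times in $[-a,0)$. The same holds with $t_u$, $b(\cdot,\rho)$ and $[0,b)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Suppose that $(\ell_k,E_k)$ violates the assertion with $C=k$, for every $k$. Then $\ell_k\to\infty$. Passing to a subsequence, the measures
\[
\frac1{\ell_k\,\sharp E_k}\sum_{y\in E_k}\sum_{i=0}^{\ell_k-1}\delta_{f^iy}
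\]
converge to an invariant probability measure $\mu$. Misiurewicz's proof of the variational principle \cite[proof of Theorem 8.6]{Wal} shows that $h(\mu)\ge\limsup_k\ell_k^{-1}\ln\sharp E_k$. Then $m=\ell_k\mu$ satisfies the assertion for large $k$, a contradiction.

(2) The function $a(\cdot,\rho)$ only takes values $a\le(\rho+K)/\lambda$. For each such value let $E$ be a maximal $(a,\eps/2)$-separated subset of $\{f^{-a}y:a(y,\rho)=a\}$. We have $S_av\le\rho+K$ on $E$. Hence (1) and \eqref{eq-ht} give
\[
\ln\sharp E\le t_s(\rho+K)+(1+t_s)(\delta a+C).
\]
Group the points $y$ according to an element of $E$ within $d_a$-distance $\eps/2$ of $f^{-a}y$, and sum over $a$. This proves the claim with $c_0=1+(1+t_s+t_u)/\lambda$, after enlarging $C$. The forward statement is proved in the same way.
\end{proof}

Intersect the two partitions in (2) and apply Lemma \ref{Lem-trace}(1). Letting $\rho\to\infty$ and then $\delta\to0$, we recover the known bound
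\begin{equation}\label{eq-dimL}
\dimH\Lambda\le t.
\end{equation}

\subsection{Specification and alphabets}
We use the closing lemma, the shadowing lemma, the spectral decomposition and, when $f|_\Lambda$ is mixing, the specification property \cite[Theorems 6.4.15, 18.1.2, 18.3.1, 18.3.9]{KH}. By local maximality, the orbits they provide lie in $\Lambda$. We also use two results on entropy.
\begin{itemize}
\item Under specification, every neighbourhood of an invariant probability measure $\mu$ contains ergodic measures with entropy larger than any given $h'<h(\mu)$; see \cite{EKW} and \cite[Theorem 2.1]{PS}.
\item If $\nu$ is ergodic and $h'<h(\nu)$, there is $\eps^*>0$ with the following property. For every neighbourhood of $\nu$ and all large $L$, there is an $(L,\eps^*)$-separated set of at least $e^{Lh'}$ points whose empirical measures of length $L$ lie in that neighbourhood \cite[Proposition 2.1]{PS}.
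\end{itemize}

\begin{Lem}\label{Lem-alphabet}
Suppose that $f|_\Lambda$ is mixing. Let $\mu_1,\dots,\mu_4$ be invariant probability measures and let $\delta\in(0,\frac12)$. There are $0<\eps\le\eps(\delta)/2$, an integer $N\ge1$ and non-empty $(N,3\eps)$-separated sets $\Gamma_1,\dots,\Gamma_4\subset\Lambda$ such that:
\begin{enumerate}
\item $\ln\sharp\Gamma_c\ge N(h(\mu_c)-\delta)$;
\item if $y\in\Gamma_c$ and $d_N(z,y)\le\eps$, then $(1-\delta)Nw(\mu_c)\le S_Nw(z)\le(1+\delta)Nw(\mu_c)$ for $w=u,v$;
\item for every $\omega\in(\bigcup_c\Gamma_c)^{\Z}$ there is a unique $\pi(\omega)\in\Lambda$ with $d_N(f^{iN}\pi(\omega),\omega_i)\le\eps$ for all $i\in\Z$, and the map $\pi$ is continuous.
\end{enumerate}
\end{Lem}

\begin{proof}
The two results above give $\eps^*>0$ and, for all large $L$, non-empty $(L,\eps^*)$-separated sets $\Gamma_c'$ such that
\[
\ln\sharp\Gamma'_c\ge L\big(h(\mu_c)-\tfrac\delta2\big),\qquad
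\Big|\frac{S_Lw(y)}{Lw(\mu_c)}-1\Big|\le\frac\delta4\quad(y\in\Gamma_c',\ w=u,v).
\]
Put $\eps=\min\{\eps^*/5,\ \eps(\delta)/2,\ \eps(\delta/4)/2\}$. Choose $\eta\le\eps$ so that every $2\eta$-pseudo-orbit in $\Lambda$ is $\eps$-shadowed in $\Lambda$, and fix $z_0\in\Lambda$. By specification there is an integer $q$, independent of $L$, such that for each $y\in\Lambda$ some $\hat y\in\Lambda$ satisfies
\[
d(\hat y,z_0)\le\eta,\qquad d_L(f^q\hat y,y)\le\eta,\qquad d(f^{L+2q}\hat y,z_0)\le\eta.
\]
Let $N=L+2q$ and $\Gamma_c=\{\hat y:y\in\Gamma_c'\}$. Points coming from distinct elements of $\Gamma'_c$ are at $d_N$-distance more than $\eps^*-2\eta\ge3\eps$. If $L$ is large compared with $q$, then (1) holds, and (2) follows from Lemma \ref{Lem-trace}(3).

The orbit segments of length $N$ starting at the points $\omega_i$ form a $2\eta$-pseudo-orbit. This gives $\pi(\omega)$. Uniqueness and continuity follow from Lemma \ref{Lem-trace}(1).
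\end{proof}

\section{Lower bounds}\label{sec-lower}

\begin{Prop}\label{Prop-lower}
If $\tau(\psi)<\tau<\infty$, then $\dimH R(f,\psi)\ge D(\tau)$.
\end{Prop}

We first choose four alphabets of orbit segments. We then decide which alphabet is used at each site of $\Z$, and which sites must carry equal letters. Gluing the letters gives a Cantor subset of $R(f,\psi)$, to which we apply the mass distribution principle.

\medskip
\noindent{\bf Step 1: preliminary choices}

By the spectral decomposition, $\Lambda$ is a disjoint union of sets $Y,fY,\dots,f^{p-1}Y$ with $f^p|_Y$ mixing. The set $R(f,\psi)$ contains $R(f^p|_Y,\psi(p\,\cdot))$, and $\psi(p\,\cdot)$ has lower order $p\,\tau(\psi)$ because $\psi$ is monotone. The map $m\mapsto\frac1p\sum_{j<p}f^j_*m$ is a mass-preserving bijection from the invariant measures of $f^p|_Y$ to those of $f|_\Lambda$. It divides the entropy and both exponents by $p$. So $t_s$ is the same for the two systems, and the value of $D$ for $f^p|_Y$ at $p\tau$ is $D(\tau)$. We may therefore assume that $f|_\Lambda$ is mixing.

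Write $\Delta=D(\tau)$ and take a maximizing triple in \eqref{eq-D}. Write $m_c=\theta_c\mu_c$ for $c=1,2,3$, where the $\mu_c$ are invariant probability measures and $\theta_1+\theta_2+\theta_3=1$. Let $\mu_4=\mu_s$. Put $h_c=h(\mu_c)$, $u_c=u(\mu_c)$, $v_c=v(\mu_c)$ and $\bar u=\sum_{c=1}^3\theta_cu_c>0$. Then
\begin{equation}\label{eq-constraints}
\theta_1u_1\le\tau,\qquad\theta_3v_3\le\tau,\qquad h_4=t_sv_4,
\end{equation}
and
\begin{equation}\label{eq-line}
\theta_1h_1+\theta_3h_3+\zeta(\theta_2h_2+t_s\bar u)\ge\Delta\cdot(\tau+\zeta\bar u)\qquad\text{for all }\zeta\in[0,1].
\end{equation}
Indeed, both sides of \eqref{eq-line} are affine in $\zeta$, and the cases $\zeta=0$ and $\zeta=1$ say that the two ratios are at least $\Delta$.

Fix $\tau_0\in(\tau(\psi),\tau)$ and $\delta\in(0,\frac12)$ with $(1-\delta)^2\tau>\tau_0$. Let $\eps$, $N$, $\Gamma_c$ and $\pi$ be given by Lemma \ref{Lem-alphabet}. The function $\psi(N\,\cdot)$ has lower order $N\tau(\psi)$, so the set
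\[
\mathcal K:=\{k\in\N:\psi(kN)\ge e^{-\tau_0kN}\}
\]
is infinite.

\medskip
\noindent{\bf Step 2: construction of a pattern}

A \emph{pattern} on an interval of $\Z$ consists of a colouring $i\mapsto c(i)\in\{1,2,3,4\}$ and an equivalence relation $\sim$ whose classes are monochrome. For a finite subinterval $J$ put
\[
U(J)=\sum_{i\in J}u_{c(i)},\qquad V(J)=\sum_{i\in J}v_{c(i)}.
\]
Let $H(J)$ be the sum of the numbers $h_c$ over the \emph{classes} that meet $J$, where $c$ is the colour of the class. For $\rho\ge0$ let $J_\rho$ be the largest interval $[-a,b)$, with $a,b\ge0$, such that $V[-a,0)\le\rho$ and $U[0,b)\le\rho$.

\begin{Lem}\label{Lem-pattern}
There is a pattern on $\Z$ with the following properties.
\begin{enumerate}
\item For infinitely many $k\in\mathcal K$ there are $a,b\ge0$ such that $V[-a,0)\ge\tau k$, $U[0,b)\ge\tau k$, and $i\sim i+k$ for all $i\in[-a,b)$.
\item $\liminf_{\rho\to\infty}H(J_\rho)/\rho\ge\Delta$.
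\end{enumerate}
\end{Lem}

\begin{proof}
We define the pattern on increasing intervals $W_j=[-A_j,B_j)$, starting with $A_1=B_1=0$. With $\rho_j:=U[0,B_j)$, we maintain the inequalities
\begin{equation}\label{eq-ind}
V[-A_j,0)\le\rho_j,\qquad H(W_j)\ge(\Delta-\tfrac1j)\rho_j.
\end{equation}
Suppose that $W_j=[-A,B)$ has been constructed, and take a large $k\in\mathcal K$ with $k>j$. Below, $O(1)$ denotes quantities that are bounded independently of $k$ and $\rho$. The bounds may depend on $W_j$. We extend the pattern in three moves.

(i) Put $\ell_1=\lfloor\theta_1(k-A-B)\rfloor$, $\ell_3=\lfloor\theta_3(k-A-B)\rfloor$ and $\ell_2=k-A-B-\ell_1-\ell_3$. Then $\ell_c=\theta_ck+O(1)$, and by \eqref{eq-constraints}
\begin{equation}\label{eq-ell}
\ell_1u_1\le\tau k,\qquad \ell_3v_3\le\tau k.
\end{equation}
Fill $[B,k-A)$ from left to right with $\ell_1$ sites of colour $1$, then $\ell_2$ sites of colour $2$, then $\ell_3$ sites of colour $3$. Each of these sites forms a new class.

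(ii) The pattern is now defined on $[-A,k-A)$, an interval of length $k$. Continue it $k$-periodically, putting $i$ and $i+k$ in the same class. This merges no two existing classes. Let $a$ be the least integer with $a\ge A+\ell_3$ and $V[-a,0)\ge\tau k$. Let $b$ be the least integer with $b\ge B$ and $U[0,b)\ge\tau k$. Keep the periodic pattern only on $[-a,k+b)$. Then the requirement in (1) holds for this $k$.

By minimality and \eqref{eq-ell}, both $V[-a,0)$ and $U[0,b)$ are $\tau k+O(1)$. Put $B_{j+1}=k+b$, so that
\[
\rho_{j+1}=U[0,k)+U[0,b)=(\bar u+\tau)k+O(1).
\]

(iii) For large $k$ we have $V[-a,0)\le\rho_{j+1}$. To the left of $-a$ add as many sites of colour $4$ as the condition $V[-A_{j+1},0)\le\rho_{j+1}$ allows. Each of them forms a new class. Their number is $\bar uk/v_4+O(1)$. This defines $W_{j+1}$.

Now let $\rho_j\le\rho\le\rho_{j+1}$ and $J=J_\rho\cap W_{j+1}$. This interval does not depend on later stages, and it contains $W_j$.

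Suppose first that $\rho=\rho_j+\zeta\tau k$ with $\zeta\in[0,1]$. By \eqref{eq-ell}, $J$ contains the $\lfloor\zeta\ell_1\rfloor$ sites immediately to the right of $W_j$ and the $\lfloor\zeta\ell_3\rfloor$ sites immediately to its left. The former have colour $1$. The latter are copies of distinct sites of colour $3$ from (i). All of them belong to distinct new classes. By \eqref{eq-line} with parameter $0$, we have $\ell_1h_1+\ell_3h_3\ge(\Delta-\frac1j)\tau k$ for large $k$. Together with \eqref{eq-ind}, this gives
\begin{equation}\label{eq-range1}
H(J)\ge H(W_j)+\zeta(\ell_1h_1+\ell_3h_3)-2K\ge(\Delta-\tfrac1j)\rho-2K.
\end{equation}

Suppose next that $\rho\ge\rho_j+\tau k$. Write $\rho=(\tau+\zeta\bar u)k+O(1)$ with $\zeta\in[0,1]$. As before, $J$ meets all the new classes of colours $1$ and $3$. Since $\ell_1u_1\le\tau k$ and $\ell_2u_2\le\bar uk+O(1)$, it contains at least $\zeta\ell_2-O(1)$ of the sites of colour $2$ from (i). Since $V[-a,0)=\tau k+O(1)$, it contains at least $\zeta\bar uk/v_4-O(1)$ of the sites from (iii). By \eqref{eq-constraints} and \eqref{eq-line},
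\[
H(J)\ge k\big(\theta_1h_1+\theta_3h_3+\zeta(\theta_2h_2+t_s\bar u)\big)-O(1)\ge\Delta\rho-O(1).
\]
As $\rho\ge\tau k$, for large $k$ we obtain
\begin{equation}\label{eq-range2}
H(J)\ge(\Delta-\tfrac1{j+1})\rho.
\end{equation}
The case $\rho=\rho_{j+1}$ gives \eqref{eq-ind} for $j+1$, which completes the induction. The intervals $W_j$ exhaust $\Z$, and (2) follows from \eqref{eq-range1} and \eqref{eq-range2}.
\end{proof}

\noindent{\bf Step 3: construction of a Cantor set $G\subset R(f,\psi)$}

Let $\Omega$ be the compact set of sequences $\omega$ such that $\omega_i\in\Gamma_{c(i)}$ for all $i$, and $\omega_i=\omega_{i'}$ whenever $i\sim i'$. Put $G=\pi(\Omega)$. By Lemma \ref{Lem-alphabet}(2), for all $x\in G$ and $a,b\ge1$,
\begin{equation}\label{eq-sums}
\frac{S_{bN}u(x)}{N\,U[0,b)},\quad \frac{S_{-aN}v(x)}{N\,V[-a,0)}\ \in\ [1-\delta,1+\delta].
\end{equation}

Let $x=\pi(\omega)\in G$, and let $k,a,b$ be as in Lemma \ref{Lem-pattern}(1). At the times in $[-aN,bN)$, the points $x$ and $f^{kN}x$ trace the same letters. So their orbits are $2\eps$-close at these times. By \eqref{eq-sums}, Lemma \ref{Lem-trace}(1) applies with $\rho=(1-\delta)\tau kN$. For large $k$ it gives
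\[
d(f^{kN}x,x)\le Ce^{-(1-\delta)^2\tau kN}<e^{-\tau_0kN}\le\psi(kN).
\]
Hence $G\subset R(f,\psi)$.

\medskip
\noindent{\bf Step 4: estimate of the Hausdorff dimension of $G$}

For each class, choose a letter uniformly from the alphabet of its colour, independently of the other classes. This defines a probability measure on $\Omega$. Let $\nu$ be its image under $\pi$. Put
\[
r(\rho)=C^{-1}e^{-(1+\delta)^2N\rho},
\]
where $C$ is the constant of Lemma \ref{Lem-trace} for $\delta$ and $\eps$.

Let $\omega,\omega'\in\Omega$ satisfy $d(\pi\omega,\pi\omega')\le r(\rho)$, and write $J_\rho=[-a,b)$. By \eqref{eq-sums} and Lemma \ref{Lem-trace}(2), the orbits of $\pi\omega$ and $\pi\omega'$ are $\eps$-close at the times in $[-aN,bN)$. So $d_N(\omega_i,\omega_i')\le3\eps$ for all $i\in J_\rho$, and separation forces $\omega_i=\omega_i'$ for these $i$. Since $\sharp J_\rho\le2\rho/\lambda$, Lemma \ref{Lem-alphabet}(1) yields
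\[
\nu\big(B(x,r(\rho))\big)\le\exp\big(-N(H(J_\rho)-2\delta\rho/\lambda)\big)\qquad\text{for all }x\in G.
\]
By Lemma \ref{Lem-pattern}(2) and the mass distribution principle,
\[
\dimH R(f,\psi)\ge\dimH G\ge\frac{\Delta-2\delta/\lambda}{(1+\delta)^2}.
\]
Letting $\delta\to0$ proves Proposition \ref{Prop-lower}.\qed

\section{Upper bounds}\label{sec-upper}

For $0<\tau<\infty$ put $R_n=\{x\in\Lambda:d(f^nx,x)<e^{-\tau n}\}$.

\begin{Prop}\label{Prop-upper}
$\dimH\limsup_{n\to\infty}R_n\le D(\tau)$.
\end{Prop}

\subsection{Proof of Proposition \ref{Prop-upper}}
Write $\Delta=D(\tau)$ and fix $s>\Delta$. Let $\delta>0$ be small and let $\eps=\eps(\delta)$. In this proof the constants in $O(\delta)$ depend only on $f$, $\Lambda$, $\tau$ and $s$. All estimates hold for $n$ large in terms of $\delta$.

By the closing lemma there is a constant $C_0$ such that, for each $x\in R_n$, we can choose $p(x)\in\Lambda$ with
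\begin{equation}\label{eq-close}
f^np(x)=p(x),\qquad d(f^ix,f^ip(x))\le C_0e^{-\tau n}\quad(0\le i\le n).
\end{equation}
We sort the periodic points into polynomially many types and choose a suitable cover for each type.

\medskip
\noindent{\bf Step 1: types of periodic points}

For $p\in\Lambda$ with $f^np=p$ put
\[
\ell_1=\min\{b(p,\tau n),n\},\qquad\ell_3=\min\{a(p,\tau n),n-\ell_1\},\qquad\ell_2=n-\ell_1-\ell_3,
\]
and $p_1=p$, $p_2=f^{\ell_1}p$, $p_3=f^{-\ell_3}p$. The three segments of lengths $\ell_c$ starting at the points $p_c$ make up one period. Both $S_{\ell_1}u(p_1)$ and $S_{\ell_3}v(p_3)$ are at most $\tau n+K$.

The \emph{type} of $p$ consists of the three lengths $\ell_c$, the integer parts of the three sums $S_{\ell_c}u(p_c)$, and the integer part of $S_{\ell_3}v(p_3)$. There are at most a constant times $n^6$ types. Fix one of them. Let $\mathcal P$ be the set of points of this type, and let $X=\{x\in R_n:p(x)\in\mathcal P\}$. Put $U=\sum_c\lfloor S_{\ell_c}u(p_c)\rfloor$, so that $U\le S_nu(p)\le U+3$ on $\mathcal P$.

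For $c=1,2,3$ let $E_c$ be a maximal $(\ell_c,\eps/2)$-separated subset of $\{p_c:p\in\mathcal P\}$. For each $p\in\mathcal P$ choose $e_c(p)\in E_c$ with $d_{\ell_c}(p_c,e_c(p))\le\eps/2$. Apply Lemma \ref{Lem-count}(1) to $E_c$ and divide the resulting measure by $n$. We obtain $m_c\in\M$ such that $m=m_1+m_2+m_3$ has mass $1$ and
\begin{equation}\label{eq-type}
\begin{gathered}
\ln\sharp E_c\le n(h(m_c)+2\delta),\qquad |u(m)-U/n|\le2\delta,\\
u(m_1)\le\tau+2\delta,\qquad v(m_3)\le\tau+2\delta.
\end{gathered}
\end{equation}
So the triple lies in $\A_{\tau+2\delta}$. By Lemma \ref{Lem-D} we have $D(\tau+2\delta)\le\Delta$. Therefore at least one of the following holds:
\begin{align}
h(m_1)+h(m_3)&\le\Delta\tau+O(\delta),\label{eq-caseA}\\
h(m)+t_su(m)&\le\Delta\cdot(\tau+u(m))+O(\delta).\label{eq-caseB}
\end{align}

\noindent{\bf Step 2: a cover at the first scale}

Suppose that \eqref{eq-caseA} holds. Let $p,p'\in\mathcal P$ satisfy $e_1(p)=e_1(p')$ and $e_3(p)=e_3(p')$. Their orbits are $\eps$-close at the times in $[-\ell_3,\ell_1)$. If $\ell_2=0$, these times cover a period, so $p=p'$. If $\ell_2>0$, then $\ell_1=b(p,\tau n)$ and $\ell_3=a(p,\tau n)$, and Lemma \ref{Lem-trace}(1) gives $d(p,p')\le Ce^{-(1-\delta)\tau n}$.

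By \eqref{eq-close} and \eqref{eq-type}, the set $X$ is thus covered by at most
\[
\sharp E_1\cdot\sharp E_3\le e^{n(\Delta\tau+O(\delta))}
\]
sets of diameter at most $e^{-n(\tau-O(\delta))}$.

\medskip
\noindent{\bf Step 3: a cover at the second scale}

Suppose that \eqref{eq-caseB} holds. By expansiveness, a point $p\in\mathcal P$ is determined by $e_1(p)$, $e_2(p)$ and $e_3(p)$. Hence $\sharp\mathcal P\le e^{n(h(m)+6\delta)}$.

Fix $p\in\mathcal P$, and put $\rho=(1-2\delta)\tau n$, $a=a(p,\rho)$ and $b=b(p,\rho)$. Let $x\in X$ with $p(x)=p$. By \eqref{eq-close}, both $x$ and $f^nx$ lie within $C_0e^{-\tau n}$ of $p$. Since $(1+\delta)(1-2\delta)<1$, Lemma \ref{Lem-trace}(2) applies to both points, with $\eps/2$ and $\rho+K$. Together with \eqref{eq-close} it gives
\[
d(f^ix,f^ip)\le\eps/2\qquad(-a\le i\le n+b).
\]
By Lemma \ref{Lem-trace}(3),
\[
S_{n+b}u(x)\ge(1-\delta)(U+\rho),\qquad S_{-a}v(x)\ge(1-\delta)\rho.
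\]

Take the backward partition of Lemma \ref{Lem-count}(2) with parameter $U$, and group these points $x$ according to the piece that contains $f^{-a}x$. Let $a'$ be the value of $a(\cdot,U)$ on that piece. Any two points in one group are $\eps$-close at all times in $[-a-a',n+b)$, and
\[
S_{-(a+a')}v(x)\ge(1-\delta)\rho+U.
\]
By Lemma \ref{Lem-trace}(1) and \eqref{eq-type}, each group has diameter at most
\[
Ce^{-(1-\delta)^2(U+\rho)}\le e^{-n(\tau+u(m)-O(\delta))}.
\]
As $p$ ranges over $\mathcal P$, the total number of groups is at most
\[
\sharp\mathcal P\cdot Ce^{(t_s+c_0\delta)U}\le e^{n(h(m)+t_su(m)+O(\delta))}\le e^{n(\Delta\cdot(\tau+u(m))+O(\delta))}.
\]

\noindent{\bf Step 4: conclusion}

In both cases, the sum of the $s$-th powers of the diameters in the cover of $X$ is at most $e^{-n((s-\Delta)\tau-O(\delta))}$. Choose $\delta$ so that the $O(\delta)$ term is less than $(s-\Delta)\tau/2$. The sum over all types and all large $n$ then converges. So $\limsup_nR_n$ has zero $s$-dimensional Hausdorff measure.\qed

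\subsection{Proof of Theorem \ref{Thm-main}}
If $0<\tau<\tau(\psi)$, then $R(f,\psi)\subset\limsup_nR_n$, and so $\dimH R(f,\psi)\le D(\tau)$. If $\tau(\psi)=0$, we use \eqref{eq-dimL} instead. If $\tau(\psi)<\tau<\infty$, then $\dimH R(f,\psi)\ge D(\tau)$ by Proposition \ref{Prop-lower}. Let $\tau\to\tau(\psi)$ and use the continuity of $D$.\qed

\subsection{Proof of Theorem \ref{Thm-pressure}}
Put
\[
\Phi(s)=\max_{\A_\tau}\min\{h(m_1)+h(m_3),\ h(m)-\sigma u(m)\}.
\]
For a given triple, this minimum exceeds, equals or is less than $s\tau$ according as the smaller ratio in \eqref{eq-D} exceeds, equals or is less than $s$. Hence $\Phi(s)=s\tau$ if and only if $s=D(\tau)$.

On the compact convex set of all triples in $\M^3$ of total mass $1$, consider
\[
L=(1-\theta)\big(h(m_1)+h(m_3)\big)+\theta\big(h(m)-\sigma u(m)\big)+\alpha\big(\tau-u(m_1)\big)+\beta\big(\tau-v(m_3)\big).
\]
The infimum of $L$ over $\theta\in[0,1]$ and $\alpha,\beta\ge0$ is the minimum above on $\A_\tau$, and is $-\infty$ elsewhere. The function $L$ is affine and upper semicontinuous in the triple, and affine and continuous in $(\theta,\alpha,\beta)$. Sion's minimax theorem \cite{Sion} therefore gives $\Phi(s)=\inf_{\theta,\alpha,\beta}\max L$. Finally,
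\[
L=(\alpha+\beta)\tau+\big[h-(\theta\sigma+\alpha)u\big](m_1)+\theta\big[h-\sigma u\big](m_2)+\big[h-\theta\sigma u-\beta v\big](m_3).
\]
By the variational principle, the maximum of $L$ is the bracketed expression in the theorem.\qed

\section{Applications}\label{sec-app}

We use two standard facts on H\"older potentials over basic sets \cite[Chapter 4]{Bow}. The equilibrium state is unique and ergodic. Two potentials have the same equilibrium state if and only if their difference is cohomologous to a constant.

\subsection{Proof of Theorem \ref{Thm-regimes}}
(1) We have $D(\tau)=\htop/\tau$ if and only if some triple has both ratios at least $\htop/\tau$. For the first ratio this means that $m_2=0$, $m_1=\theta\mu_0$ and $m_3=(1-\theta)\mu_0$ for some $\theta\in[0,1]$. Such a triple exists in $\A_\tau$ exactly when $\tau/u(\mu_0)+\tau/v(\mu_0)\ge1$. Its second ratio is at least $\htop/\tau$ exactly when $t_s\tau\ge\htop$.

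(2) Put $\kappa(m)=t_uu(m)-h(m)$. This function is non-negative, additive and lower semicontinuous on $\M$, and it vanishes only on the multiples of $\mu_u$. The second ratio equals
\begin{equation}\label{eq-kappa}
t-\frac{t\tau+\kappa(m)}{\tau+u(m)}.
\end{equation}
Since $h(\mu_s)=t_sv(\mu_s)$, the asserted limit is
\[
c_*:=\frac{t+\kappa(\mu_s)/v(\mu_s)}{u(\mu_u)}.
\]
The triple \eqref{eq-test} has first ratio $t$ and satisfies $\kappa(m)=\tau\kappa(\mu_s)/v(\mu_s)$. Hence $\limsup_{\tau\to0}(t-D(\tau))/\tau\le c_*$.

Conversely, take maximizing triples and let $\tau\to0$. Both ratios are at least $D(\tau)$, which tends to $t$. By \eqref{eq-kappa} we get $\kappa(m)\to0$, and so $m\to\mu_u$. Since $h(m_1)\le t_u\tau$, the first ratio gives $\liminf h(m_3/\tau)\ge t_s$. The measures $m_3/\tau$ have mass at most $1/\lambda$. Each of their limit points $m'$ satisfies
\[
t_s\le h(m')\le t_sv(m')\le t_s,
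\]
so $m'=\mu_s/v(\mu_s)$. Thus
\[
\liminf_{\tau\to0}\frac{t-D(\tau)}\tau\ge\liminf_{\tau\to0}\frac{t+\kappa(m_3/\tau)}{\tau+u(m)}\ge c_*.
\]

(3) By \eqref{eq-kappa},
\begin{equation}\label{eq-Dstar}
\frac{t\tau}{\tau+K}\le t-D^*(\tau)=\min_\mu\frac{t\tau+\kappa(\mu)}{\tau+u(\mu)}\le\frac{t\tau}{\tau+u(\mu_u)}.
\end{equation}
If $\mu_s\ne\mu_u$, then $\kappa(\mu_s)>0$ and $c_*>t/u(\mu_u)$. So $D(\tau)<D^*(\tau)$ for small $\tau$. Also $D(\tau)\le t<\htop/\tau$ for small $\tau$.

If $\mu_s=\mu_u$, then $t_uu-t_sv$ is cohomologous to a constant. The constant is $0$ because both pressures vanish. Let $\mu$, depending on $\tau$, attain the minimum in \eqref{eq-Dstar}. As $\tau\to0$ we have $\kappa(\mu)\to0$, and hence $u(\mu)\to u(\mu_u)$. The last inequality in \eqref{eq-Dstar} then gives $\kappa(\mu)=o(\tau)$.

For small $\tau$ take $m_1=\tau\mu/u(\mu)$, $m_3=\tau\mu/v(\mu)$ and $m_2=\mu-m_1-m_3$. The second ratio is $D^*(\tau)$. The first ratio is
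\[
\frac{h(\mu)}{u(\mu)}+\frac{h(\mu)}{v(\mu)}=t-\frac{\kappa(\mu)}{u(\mu)}-\frac{\kappa(\mu)}{v(\mu)}=t-o(\tau).
\]
By the first inequality in \eqref{eq-Dstar}, it exceeds $D^*(\tau)$ for small $\tau$. So $D(\tau)=D^*(\tau)$.\qed

\subsection{Proof of Theorem \ref{Thm-torus}}
(1) For $\tau\ge\chi$ we have $D_A(\tau)=\chi/\tau\ge D(\tau)$. Let $\tau<\chi$. Since $h(m)\le\min\{\chi,u(m)\}$, the second ratio is at most
\[
\frac{\min\{\chi,u(m)\}+u(m)}{\tau+u(m)}.
\]
As a function of $u(m)$, this is strictly increasing up to $\chi$ and strictly decreasing afterwards. Its maximum is $D_A(\tau)$. If $D(\tau)=D_A(\tau)$, a maximizing triple must satisfy $h(m)=u(m)=\chi$. Then $m=\mu_0=\mu_u$, so $u$ is cohomologous to the constant $\chi$.

(2) Suppose that equality holds along a sequence $\tau\to0$. By (1), $u(\mu)=\chi$ for all invariant probability measures $\mu$. Since $(2-D_A(\tau))/\tau\to2/\chi$, Theorem \ref{Thm-regimes}(2) gives $v(\mu_s)=\chi$. Then $h(\mu_s)=\chi$, so $\mu_s=\mu_0$ and $v$ is also cohomologous to $\chi$. Thus $f$ and $A$ have the same Lyapunov exponents at corresponding periodic orbits.

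By the theorem of de la Llave, Marco and Moriy\'on \cite{dlL}, a topological conjugacy between two $C^\infty$ Anosov diffeomorphisms of $\T^2$ with this property is $C^\infty$. Conversely, a smooth conjugacy preserves entropies and exponents, and hence preserves $D$.

(3) Since area is preserved, $u(\mu)=v(\mu)$ for all invariant $\mu$. Moreover $\chi\ge h(\mu_u)=u(\mu_u)\ge u(\mu_0)/2$. So Theorem \ref{Thm-regimes}(1) gives $D(\tau)=\chi/\tau$ for $\tau\ge\chi$.

Let $\tau<\chi$ and $s=D^*(\tau)$. Testing with $\mu_0$ shows that $s>1$, and \eqref{eq-Dstar} shows that $s<2$. If $\mu$ attains $D^*(\tau)$, then
\[
h(\mu)-(s-1)u(\mu)=s\tau\ge h(\mu_u)-(s-1)u(\mu_u)=(2-s)u(\mu_u)\ge\tfrac12(2-s)u(\mu).
\]
It follows that $h(\mu)\ge s\tau$ and $2h(\mu)\ge s\,u(\mu)$. Take $m_1=m_3=\min\{\frac12,\tau/u(\mu)\}\,\mu$ and $m_2=\mu-m_1-m_3$. The first ratio is $\min\{h(\mu)/\tau,\,2h(\mu)/u(\mu)\}\ge s$, and the second ratio is $s$. So $D(\tau)=D^*(\tau)$.

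Since $D(\tau)\le\min\{D^*(\tau),\chi/\tau\}$ always holds, the assertion follows in both ranges.\qed

\end{document}
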